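# Large-Rapidity Solution of the High Energy Evolution Equation with Running Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-rapidity behavior of the running coupling BK equation by bounding its solutions from above and from below, without diffusion or saddle point approximations. For initial conditions $N\sim r^{2\gamma_0}$ we prove that the threshold for universality is $\gamma_*\approx0.302$, well below the fixed coupling value $\gamma_c\approx0.628$. For $\gamma_0>\gamma_*$ the amplitude converges to the *fixed coupling* scaling function. The saturation scale is then determined including its normalization, which proves the first three terms of a known formal expansion. For $\gamma_0<\gamma_*$ the saturation scale grows faster, at a rate which we calculate. We also obtain the exponent of the dilute tail in closed form. It accounts for the anomalous dimension $\gamma\approx0.85$ found numerically by Albacete and Kovchegov. Finally, we show that the saturation scales of the Kovchegov–Weigert and Balitsky schemes do not merge: their ratio tends to a constant larger than 1.9. The results concern the equation without the subtraction term.

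## 1 Introduction

The running coupling corrections to the Balitsky–Kovchegov (BK) equation [1] were calculated by Balitsky [2] and by Kovchegov and Weigert (KW) [3]. Albacete and Kovchegov [4] solved the resulting equations numerically. In agreement with [5], they found a scaling function independent of the scheme and of the initial conditions they tried. They measured an anomalous dimension $\gamma\approx0.85$ and concluded that the asymptotic scaling functions at running and at fixed coupling are different.

Analytical work points the other way. The leading terms of $\ln Q_s^2$, of order $Y^{1/2}$ and $Y^{1/6}$, were derived in [6–9] and argued to be scheme independent in [10]. They involve the fixed coupling exponent $\gamma_c$. The most complete result we know is that of Beuf [11], who added the terms of order $Y^0$, $Y^{-1/6}$ and $Y^{-1/3}$ and found the constant to be target independent, as anticipated in [12]. These derivations are formal, and [11] notes the absence of a proof. It was also suggested in [13] that the effective slope exceeds $\gamma_c$ at finite rapidity.

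The traveling wave derivations assume a steep initial condition, by analogy with the fixed coupling criterion $\gamma_0>\gamma_c$. Yet universality was observed for $\gamma_0=0.6$ in [4] and even for $\gamma_0=0.42$ in [5]. The latter observation was pointed out as an apparent discrepancy in [14].

In this paper we settle these questions. The work closest to our threshold is that of Munier and Peschanski [9]. They obtained the dispersion relation in Eq. (8) below with an undetermined lower limit of integration, and fixed that limit by requiring the front velocity to be stationary. We show that the limit which governs the front is $\min(\gamma_0,\gamma_*)$, so that their choice is correct above a sharp threshold and fails below it. Semiclassical trajectories go back to [6] (see also [15]). From the theory of reaction–diffusion fronts we borrow the method of barriers [16], the Hamilton–Jacobi limit [17] and the Laplace analysis of wave tails [18]. Airy corrections were proved for diffusive fronts in time-dependent media in [19].

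The paper is organized as follows. In Sect. 2 we specify the equation, derive the semiclassical exponents and state our results. Sect. 3 supplies a comparison principle and the fixed coupling wave. Geometric scaling is proved in Sect. 4.1. The tail is obtained and compared with [4] in Sect. 4.2, flat initial conditions are treated in Sect. 4.3, and scheme dependence in Sect. 4.4. We conclude in Sect. 5.

## 2 Running coupling evolution

### 2.1 Kernels and initial conditions

We neglect the impact parameter dependence. Let $r$ be the size of the parent dipole and $r_1\le r_2$ the sizes of the daughters, and put

$$\rho=\ln\frac1{r^2\Lambda^2},\qquad u=\ln\frac{r^2}{r_1^2},\qquad w=\ln\frac{r^2}{r_2^2}.$$

Under an integral over the gluon position $z$, the subscripts 1 and 2 denote evaluation at $\rho+u$ and $\rho+w$. The equation for the dipole amplitude reads

$$\partial_YN=\int d\mu\;a(\rho,z)\,[N_1+N_2-N_1N_2-N],\qquad d\mu=\frac{d^2z}{\pi}\frac{r^2}{r_1^2r_2^2},\tag{1}$$

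where $z$, measured in units of $r$, runs over the half-plane $r_1\le r_2$. At fixed coupling $a=\alpha_sN_c/\pi$. Throughout, $C$ and $c$ denote positive constants which may change from line to line.

Under $\mu$ the variable $u$ has a density between $c\min(1,e^u)$ and $C\min(1,e^u)$. The triangle inequality gives

$$w\le\min(u,\ln4),\qquad |w|\le4e^{-u/2}\ \ (u\ge0),\qquad u-w\le\ln4\ \ (u\le0).\tag{2}$$

For $0<\gamma<1$ we have the BFKL eigenvalue

$$\int d\mu\,(e^{-\gamma u}+e^{-\gamma w}-1)=\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma).$$

The ratio $\chi(\gamma)/\gamma$ decreases until $\gamma_c\approx0.6275$, where it takes its minimal value $v=\chi'(\gamma_c)\approx4.883$. We write $\chi_c=\chi(\gamma_c)$.

Our only assumption on the kernel is that $0\le a\le C$ and that, for $\rho\ge1$,

$$\Big|a-\frac1{b\rho}-\frac{h(z)}{b\rho^2}\Big|\le\frac{C(1+|u|)^3}{\rho^3},\qquad|h|\le C(1+|u|),\tag{3}$$

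with $b=(11N_c-2N_f)/12N_c$. For bounded $a$, the first inequality needs checking only for large $\rho$ and $|u|\le\rho/2$, where it is a Taylor expansion. With the coupling frozen in the infrared, the parent dipole prescription obeys (3) with $h=0$, and the smallest dipole prescription with $h=-\max(u,0)$.

Away from the frozen region, the kernels of [2] and [3] can be rewritten as

$$a^{\rm Bal}=\frac1{b\rho}\Big[1+\frac{h^{\rm Bal}}{\rho+u}+\frac{e^{-u}(u-w)^2}{(\rho+u)(\rho+w)}\Big],\qquad a^{\rm KW}=\frac{\rho+u+w+h^{\rm KW}}{b(\rho+u)(\rho+w)},\tag{4}$$

where

$$h^{\rm Bal}=(u-w)(e^{-u}-e^{-w}),\qquad h^{\rm KW}=h^{\rm Bal}+\frac{we^{-w}-ue^{-u}}{e^{-u}-e^{-w}}.\tag{5}$$

Both obey (3). Balitsky's kernel is a positive factor times the square of a two-dimensional vector, so it is nonnegative, and $a^{\rm Bal}$ is bounded after freezing. The numerator of $a^{\rm KW}$ equals $\rho+w+O(1)$, which is positive when both daughters are small enough. We take the infrared regularization of $a^{\rm KW}$ to be any bounded nonnegative continuation to larger sizes.

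The initial condition $N_0(\rho)$ is continuous, lies in $(0,1]$, stays away from zero as $\rho\to-\infty$, and satisfies

$$-\rho^{-1}\ln N_0(\rho)\to\gamma_0\in(0,\infty)\qquad(\rho\to\infty).\tag{6}$$

The initial conditions MV, AN08 and AN06 of [4] have $\gamma_0=1$, $0.8$ and $0.6$.

By a solution we mean a continuous $N\in[0,1]$ which satisfies (1) pointwise and obeys $N\le Ce^{-\delta\rho}$, for some $\delta>0$, on each bounded rapidity interval. For fixed $\kappa\in(0,1)$ we define $L_s=\ln(Q_s^2/\Lambda^2)$ as the largest $\rho$ at which $N=\kappa$.

### 2.2 Derivation of the semiclassical exponents

Let $\mathcal LW=\int d\mu\,a\,(W_1+W_2-W)$ be the linear part of (1), and put

$$t=\sqrt{2Y/b},\qquad y=\rho/t.$$

Consider $T=e^{-tj(y)}$, where $j'$ is uniformly continuous on the real line with values in a compact subset of $(0,1)$. As $t\to\infty$, $T_1/T\to e^{-uj'(y)}$, and similarly for $T_2$. Eqs. (2) and (3) allow dominated convergence. Hence, uniformly for $y\ge c$,

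$$b\rho\,(\partial_Y-\mathcal L)T=[H_j(y)+o(1)]\,T,\qquad H_j=y(yj'-j)-\chi(j').\tag{7}$$

For each $\gamma_1\in(0,1)$, the equation $H_j=0$ has the parametric solution

$$m(\gamma)=\Big[2\int_{\gamma_1}^\gamma\chi(\gamma')\,d\gamma'\Big]^{1/2},\qquad y=\frac{\chi(\gamma)}{m(\gamma)},\qquad j=\gamma y-m(\gamma),\tag{8}$$

with $\gamma_1<\gamma<1$. Indeed $m'=y$, so that $dj/dy=\gamma$. The rescaled function $j^{(s)}(y)=s\,j(y/s)$ obeys

$$H_{j^{(s)}}(y)=(s^2-1)\,\chi\big(j'(y/s)\big).\tag{9}$$

Next, $dy/d\gamma=(m^2\chi'-\chi^2)/m^3$. The numerator has derivative $m^2\chi''>0$ and changes sign once, at a point $\gamma_k$. Thus $y$ falls from infinity to $y_k=\sqrt{\chi'(\gamma_k)}$ and then returns to infinity. We denote the branch $\gamma\le\gamma_k$ by $j_{\gamma_1}(y)$. Since $j_{\gamma_1}-\gamma_1y$ increases to zero as $y\to\infty$, we have $j_{\gamma_1}\le\gamma_1y$.

Define $\gamma_*$ by

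$$2\int_{\gamma_*}^{\gamma_c}\chi(\gamma)\,d\gamma=\gamma_c\,\chi_c.\tag{10}$$

The primitive $2\psi(1)\gamma+\ln[\Gamma(1-\gamma)/\Gamma(\gamma)]$ of $\chi$ gives $\gamma_*\approx0.302$. There are three cases.

i) For $\gamma_1=\gamma_*$ the turning point is at $\gamma_c$, where $y=y_c\equiv\sqrt v$ and $j=0$. We denote the *other* branch, $\gamma\ge\gamma_c$, by $j_*(y)$, and continue it as $\gamma_c(y-y_c)$ for $y<y_c$. This function is convex, and $y^2<\chi'(j_*')$ for $y>y_c$.

ii) For $\gamma_1>\gamma_*$ we have $\gamma_k>\gamma_c$, and so $y_k>y_c$. Every branch obeys $j=\gamma y-\chi(\gamma)/y$, and at $y=y_k$ this expression has a strict maximum at $\gamma=\gamma_k$. The slope of $j_*$ at $y_k$ is not $\gamma_k$, since otherwise the two values of $m$ would coincide. Therefore

$$j_*(y_k)<j_{\gamma_1}(y_k),\qquad j_*(y)<\gamma_1y\quad(0\le y\le y_k),\tag{11}$$

where the second inequality follows from the first by convexity. Let $\hat\jmath$ be a continuation of $j_{\gamma_1}$ to $y<y_k$ which is admissible in (7) and stays above $j_*+c$ there.

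iii) For $\gamma_1<\gamma_*$, the function $m^2-\gamma\chi$ increases on $(\gamma_1,\gamma_c)$ and changes sign. Hence $j_{\gamma_1}$ vanishes at the point $y_f$ given by

$$2\int_{\gamma_1}^{\gamma_f}\chi(\gamma)\,d\gamma=\gamma_f\,\chi(\gamma_f),\qquad\gamma_1<\gamma_f<\gamma_c,\qquad y_f^2=\frac{\chi(\gamma_f)}{\gamma_f}>v.\tag{12}$$

### 2.3 Statement of the results

Let $U(x)$ be the critical traveling wave of the fixed coupling equation, constructed in Sect. 3.2. It depends neither on $a$ nor on $N_0$. Let $\xi_1\approx-2.338$ be the largest zero of the Airy function, and define

$$D=\frac{\chi''(\gamma_c)}{2\chi_c},\qquad K_3=\frac{\chi'''(\gamma_c)}{3\chi''(\gamma_c)},\qquad\nu=\frac1{\chi_c}\int d\mu\,h\,(e^{-\gamma_cu}+e^{-\gamma_cw}-1),$$

$$L_\infty(Y)=y_ct+\frac34\,\xi_1(Dy_ct)^{1/3}+d_0,\qquad d_0=\nu-\frac1{\gamma_c}-\frac{K_3}2.\tag{13}$$

**Theorem.** *Under the assumptions of Sect. 2.1, every solution has the following properties as $Y\to\infty$.*

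**(A)** *If $\gamma_0>\gamma_*$, then, uniformly on every half-line $x\ge-X$,*

$$N(L_\infty(Y)+x,Y)\to U(x),\qquad\text{and so}\qquad L_s=L_\infty+U^{-1}(\kappa)+o(1).\tag{14}$$

**(B)** *If $\gamma_0>\gamma_*$ and $y>y_c$, then*

$$-t^{-1}\ln N(yt,Y)\to\min\{j_*(y),\,j_{\gamma_0}(y)\},\tag{15}$$

*where the second entry is omitted if $\gamma_0\ge1$ or $y<y_k$.*

**(C)** *If $\gamma_0<\gamma_*$, and $\gamma_f$, $y_f$ are given by (12) with $\gamma_1=\gamma_0$, then*

$$L_s=\sqrt{\frac{2\chi(\gamma_f)}{b\,\gamma_f}\,Y}\;(1+o(1)),\qquad-t^{-1}\ln N(yt,Y)\to j_{\gamma_0}(y)\quad(y>y_f).\tag{16}$$

The coefficients in (13) agree with the formal results of [8, 9, 11]. The matching parameter $\Sigma$ of [11] is here the number $U^{-1}(\kappa)$.

## 3 Barriers and the fixed coupling wave

### 3.1 Comparison principle

For real $p,q$ let $\Phi(p,q)=\bar p+\bar q-\bar p\bar q$, where $\bar p$ is the point of $[0,1]$ nearest to $p$. Both $\Phi$ and $n(p,q)=p+q-\Phi(p,q)$ are nondecreasing in each argument, and $n=pq$ on $[0,1]^2$. We extend the right hand side of (1) as

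$$F[W]=\int d\mu\,a\,[\Phi(W_1,W_2)-W]=\mathcal LW-\int d\mu\,a\,n(W_1,W_2).$$

We will need the inequality

$$n(kp,kq)\ge(2k-1)\,pq\qquad(k\ge1,\ \ 0\le p,q\le1).\tag{17}$$

If $kp,kq\le1$, it follows from $k^2\ge2k-1$. If, say, $kp>1$, the left side is $kp-1+kq\ge q(kp+k-1)\ge(2k-1)pq$.

Given a solution $N$, we call a continuous function $W$

- an *upper barrier* if $W\ge0$, and $\partial_YW\ge F[W]$ wherever $W<N$;
- a *lower barrier* if $W\le\min(1,Ce^{-\delta\rho})$ on bounded rapidity intervals, and $\partial_YW\le F[W]$ wherever $W>N$.

In particular, it is enough to check these inequalities where $W<1$ and where $W>0$, respectively.

**Lemma 1.** *An upper (lower) barrier which starts above (below) $N$ remains so.*

*Proof.* Take $\delta<1$ and $\phi=\epsilon\,e^{C_1Y-\delta\rho/2}$. For an upper barrier, $N-W<\phi$ holds initially and at large $|\rho|$. At a first point of equality we have $W<N$, and

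$$C_1\phi\le\partial_Y(N-W)\le\int d\mu\,a\,(\phi_1+\phi_2-\phi)\le C\phi.$$

This is impossible for $C_1>C$. Now let $\epsilon\to0$. For a lower barrier, exchange $N$ and $W$. ∎

Eq. (1) is invariant under shifts of $Y$, so we may compare $N(\cdot,Y)$ with $W(\cdot,Y+Y_1)$. Such a shift changes $t$ and $L_\infty$ only by $o(1)$.

As a first application, for every $\gamma'>\gamma_0$,

$$N\ge c\,e^{-CY}\min(1,e^{-\gamma'\rho}).\tag{18}$$

Indeed, the right side $W$ obeys $F[W]\ge\int d\mu\,a\,(W_2-W)\ge-CW$ by (2).

Lemma 1 also gives uniqueness. Solutions exist if $N_0+|N_0'|\le Ce^{-\delta\rho}$ and $|\partial_\rho a|$ is bounded by a polynomial in $|u|$, which includes the fixed coupling case. To see this, cut off $\mu$ at large $u$. Then (1) is an ordinary differential equation on bounded functions which preserves $0\le N\le1$. The touching argument, applied to this equation and to its $\rho$-derivative, gives $N+|\partial_\rho N|\le Ce^{CY-\delta\rho}$ uniformly in the cutoff. The Arzelà–Ascoli theorem and (2) then remove the cutoff.

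### 3.2 The critical wave

In this subsection and in Sect. 4.1 we write $\gamma=\gamma_c$. Let $\mathcal L_0$ be the operator $\mathcal L$ with $a=1$, and let $\mathcal A=v\partial_x+\mathcal L_0$.

**Lemma 2.** *There is a nonincreasing $C^1$ function $U$, with $U(-\infty)=1$ and strictly decreasing where $U<1$, such that*

$$\mathcal AU=I,\qquad I(x)\equiv\int d\mu\,U_1U_2\ge c\min(1,e^{-x}).\tag{19}$$

*For some $A>0$ and every $\beta\in(\gamma,1)$ it obeys, on the whole line,*

$$U=Axe^{-\gamma x}+R,\qquad|R|+|R'|+\int d\mu\,(1+|u|)^3\,U_1U_2\le Ce^{-\beta x}.\tag{20}$$

*Proof.* The operator $\mathcal A$ annihilates $e^{-\gamma x}$ and $xe^{-\gamma x}$, while $\mathcal Ae^{-\beta x}=p_\beta e^{-\beta x}$ with $p_\beta=\chi(\beta)-v\beta>0$. Put

$$f_+=(x+2)e^{-\gamma x}-e^{-\beta x},\qquad f_-=(x-M')e^{-\gamma x}+e^{-\beta x}.$$

Let $U^+=1$ for $x\le M$ and $U^+=Kf_+$ for $x\ge M$, with $K=1/f_+(M)$. For large $M$ this function is nonincreasing, and $U^+\le Kf_++CKe^{-\beta x}\mathbf 1_{x<0}$. For $x>M$ we get $\mathcal AU^+\le K(-p_\beta e^{-\beta x}+Ce^{-x})<0$. So $U^+(\rho-vY)$ is an upper barrier.

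For any $\beta'\in(0,1)$ we have $U^+\le Ce^{-\beta'x/2}$, and therefore

$$\int d\mu\,(1+|u|)^3\,U^+_1U^+_2\le Ce^{-\beta'x}.\tag{21}$$

Let $U^-=K\max(f_-,0)\mathbf 1_{x>0}$ with $M'>M+1$. Then $Kf_--Ke^{-\beta x}\mathbf 1_{x<0}\le U^-\le U^+$. Where $U^->0$ we have $x>M'-1$ and $\mathcal AU^-\ge K(p_\beta e^{-\beta x}-Ce^{-x})$. For large $M'$ this exceeds (21) with $\beta'>\beta$. So $U^-(\rho-vY)$ is a lower barrier.

Now evolve $U^+$ with $a=1$. By Lemma 1 the solution is nonincreasing in $x=\rho-vY$, is nonincreasing in $Y$ at fixed $x$, and stays above $U^-$. Its limit $U$ satisfies, as a distribution,

$$-vU'=\int d\mu\,(U_2-U)+\int d\mu\,U_1(1-U_2).$$

By monotonicity, the $L^2$ norm of the first term is at most $\int d\mu\,|w|^{1/2}<\infty$. The second term is at most $C(1+\max(0,-x))$. Hence $U$ is Hölder continuous. The equation then shows that $U'$ is continuous and obeys the latter bound. If $U(-\infty)<1$, the second term would tend to infinity as $x\to-\infty$, contradicting the integrability of $U'$. The lower bound on $I$ comes from the region $u\le-\max(x,0)$.

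The transform $\hat U(\sigma)=\int e^{\sigma x}U\,dx$ obeys $[\chi(\sigma)-v\sigma]\,\hat U=\hat I$ for $0<{\rm Re}\,\sigma<\gamma$. By (21), $\hat I$ is holomorphic in $0<{\rm Re}\,\sigma<1$, bounded on closed substrips and square integrable on vertical lines. The partial fraction series of $\chi$ gives

$$\chi(\sigma)-v\sigma=(\sigma-\gamma)^2\sum_{k\ge0}\Big[\frac1{(k+\gamma)^2(k+\sigma)}+\frac1{(k+1-\gamma)^2(k+1-\sigma)}\Big].$$

The sum has positive real part in the strip, so the double zero at $\gamma$ is the only zero. Also $|\chi-v\sigma|\ge c|\sigma|$ at large $|{\rm Im}\,\sigma|$. Moving the inversion contour to ${\rm Re}\,\sigma=\beta$ gives $U=(Ax+A')e^{-\gamma x}+O(e^{-\beta x})$, with $A>0$ because $U\ge U^-$. We fix the origin of $x$ by requiring $A'=0$.

The bound on $R'$ is immediate for $x\le0$. For $x\ge0$ it follows from $vR'=I-\mathcal L_0R$. In the region $u\ge0$ one uses $|R_2-R|\le C\min(|w|,e^{-\beta'x})\le C|w|^{1-\beta/\beta'}e^{-\beta x}$, with $\beta<\beta'<1$.

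Finally, suppose that $U(x)=U(x')<1$ with $x<x'$. Then $U'$ vanishes at both points. Subtracting the two equations forces $U(x+u)=U(x'+u)$ for all large $u$, which contradicts (20). ∎

## 4 Results

### 4.1 Geometric scaling and the saturation scale

To prove (A) we attach an Airy tail to $U$ and move the resulting profile slightly faster or slightly slower than (13). For real $d$, let $L(Y)$ be a large solution of

$$bL\frac{dL}{dY}=V\equiv v\Big(1+\frac{\xi_1\ell+d}{L}\Big),\qquad\ell=(DL)^{1/3}.$$

Integration gives $vY/b=\frac12L^2-\frac34\xi_1\ell L-d\,L+O(L^{2/3})$, that is,

$$L=L_\infty+d-d_0+o(1).\tag{22}$$

Put $x=\rho-L$, $\zeta=x/\ell$ and $\mathcal D=bL(\partial_Y-\mathcal L)$. On functions of $x$ and $L$ we have $bL\,\partial_Y=V(\partial_L-\partial_x)$. We evaluate $\mathcal D$ only at points $x\ge-\gamma^{-1}\ln\ell$. There, (3) gives $bLa\le C(1+|u|)^3$ and

$$bLa=1+\frac{h-x}{L}+O\Big(\frac{(1+x^2)(1+|u|)^3}{L^2}\Big).\tag{23}$$

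Errors will be measured by

$$E=\frac{e^{-\beta x}}{\ell^2}+\frac{e^{-\gamma x}}{L(1+|\zeta|)},\qquad\beta=\frac{1+\gamma}2.$$

**The Airy tail.** Let $G_0(\zeta)={\rm Ai}(\xi_1+\zeta)/{\rm Ai}'(\xi_1)$ and $\Psi=Ae^{-\gamma x}\ell\,G(\zeta)$, where

$$G=G_0\Big\{1+\frac1\ell\Big[\frac{\xi_1}2\Big(K_3-\frac1\gamma\Big)\zeta+\Big(\frac{K_3}4-\frac1{3\gamma}\Big)\zeta^2\Big]\Big\}.$$

Expand $G$ under the integral to third order in $u/\ell$ and $w/\ell$. The resulting moments of $\mu$ are derivatives of $\chi$, and (23) gives

$$\begin{aligned}\mathcal D\Psi=\frac{A\chi_c\ell}{L}e^{-\gamma x}\Big\{&\ell\,[(\xi_1+\zeta)G-G'']+\frac{G-\zeta G'}{3\gamma}+(d-\nu)G\\&-\frac{\xi_1+\zeta}{\gamma}G'+K_3G'''+O\Big(\frac1{\ell(1+|\zeta|)}\Big)\Big\}.\end{aligned}\tag{24}$$

The remainder is uniform. Indeed, all derivatives of $G$ decay faster than any power at $+\infty$ and grow at most polynomially at $-\infty$, while the weights decay exponentially in $|u|$. We now use $G_0''=(\xi_1+\zeta)G_0$ and $G_0'''=G_0+(\xi_1+\zeta)G_0'$. The terms with $G_0'$ cancel, and the braces reduce to $(d-d_0)G_0$ plus a remainder of the same order.

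**Joining the tail to the wave.** Define

$$Z=U+\mathbf 1_{x>0}\,Ae^{-\gamma x}(\ell G-x)=\Psi+R-\Delta,\qquad\Delta=\mathbf 1_{x<0}\,Ae^{-\gamma x}(\ell G-x).$$

Since $G_0=\zeta+O(\zeta^3)$, the function $\ell G-x$ vanishes to second order at $x=0$. Together with its derivatives $\partial_x$ and $L\partial_L$, it is $O(\ell^{-2}(1+|x|)^4)$. Thus $\mathcal D\Delta=O(E)$.

Eqs. (19), (20) and (23) give $\mathcal DR=-I+O(E)$. Powers of $x$ are absorbed here by using (20) with a larger exponent when $x>0$. Hence

$$\mathcal DZ=-I+(d-d_0)P+O(E),\qquad bL\int d\mu\,a\,U_1U_2=I+O(E),\tag{25}$$

where $P=\mathbf 1_{x>0}\,A\chi_c\,\ell G_0\,e^{-\gamma x}/L$.

We also use $B=e^{-\gamma x}/\ell$, for which (3) gives

$$\mathcal DB=\chi_c\Big[\frac x{L+x}+\frac{\xi_1\ell}L+O\Big(\frac1L\Big)\Big]B.$$

This is at least $c\,e^{-\gamma x}/L$ for $\zeta\ge3$, and is $O(e^{-\gamma x}/L)$ for $\zeta\le3$.

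For large $L$ the profile obeys

$$-\tfrac12B\le Z\le(1+C/\ell)\,U\quad\text{everywhere},\qquad Z\ge(1-C/\ell)\,U\quad(x\le\sqrt\ell).\tag{26}$$

The bounds involving $U$ follow from $xe^{-\gamma x}\le CU$, from $0\le G_0\le\zeta$ for $\zeta\ge0$, and from the expansion of $G$ at zero. For $x\ge\sqrt\ell$ we have $R=o(B)$. Moreover $G$ can be negative there only when $\zeta\ge c\sqrt\ell$, where it is smaller than any power of $1/\ell$. This gives the remaining bound.

**The main inequality.** For any fixed $\eta',\epsilon',C>0$ and all large $L$,

$$\eta'I+\epsilon'P+\mathcal DB\ge CE.\tag{27}$$

For $x\le X$, with $X$ fixed, $I$ is bounded below. All the other terms tend to zero uniformly there, because $e^{-\gamma x}\le\ell$ and $\beta<2\gamma$. For $x\ge X$ we use

$$\ell^{-2}e^{-\beta x}\le CL^{-1/6}\,(e^{-x}+e^{-\gamma x}/L)$$

and absorb the first piece in $\eta'I$. In units of $e^{-\gamma x}/L$, what remains on the right of (27) is $C/(1+\zeta)+o(1)$. For $\zeta$ above a fixed large $\zeta_0$ this is covered by $\mathcal DB$. For $X\le x\le\zeta_0\ell$ we have $\ell G_0\ge c(\zeta_0)X$. Choosing $X$ large therefore makes $\epsilon'P$ cover both the right side and the negative part of $\mathcal DB$. This proves (27).

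**Upper barrier.** Fix small $\epsilon,\eta>0$ and take $d=d_0+\epsilon$. Choose $\gamma_*<\gamma_1<\min(\gamma_0,1)$ and $s>1$ close to 1. With $\hat\jmath$ from Sect. 2.2, put

$$W^+=(1+\eta)(Z+B)+\hat T,\qquad\hat T=e^{-t\hat\jmath^{(s)}(y)}.$$

By (26), $W^+>0$, and $W^+<1$ requires $x>-\gamma^{-1}\ln\ell$.

For $y\ge sy_k$, Eqs. (7) and (9) give $\mathcal D\hat T\ge0$. For $y\le sy_k$ we have $\hat\jmath^{(s)}\ge\gamma(y-y_c)+c$. Hence $\hat T\le e^{-ct}e^{-\gamma x}$ and $\mathcal D\hat T=O(E)$ there.

By (17) and (26), $n(W_1^+,W_2^+)\ge(1+\frac32\eta)U_1U_2$ when $x+u\le\sqrt\ell$. Elsewhere $n\ge0$. That region contributes only $O(e^{-c\sqrt\ell}e^{-\beta x})$ to the integral in (25), by the estimate used for (21). Thus

$$bL\,(\partial_YW^+-F[W^+])\ge\tfrac12\eta I+(1+\eta)(\epsilon P+\mathcal DB)-CE\ge0.$$

It remains to check the initial ordering. At a large rapidity $Y_1$ we have $B/2\ge1$ for $y\le y_c/2$. By (11), $B/2\ge e^{-\gamma_1\rho}$ for $0\le y\le sy_k$, and $\hat T\ge e^{-\gamma_1\rho}$ beyond. Hence $W^+(\cdot,Y_1)\ge N_0$ by (6). This is the step which requires $\gamma_0>\gamma_*$.

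**Lower barrier.** Take $d=d_0-\epsilon$ and

$$W^-=\lambda\,(Z-B),\qquad\lambda=\min\big(1-\eta,\ \lambda_0L^{\epsilon\gamma/4}\big).$$

This function is positive only on a bounded subset of $x>-\gamma^{-1}\ln\ell$. By (26), $n(W_1^-,W_2^-)\le\lambda(1-\frac12\eta)U_1U_2$. The growth of $\lambda$ adds at most $\lambda[\frac12\epsilon P+O(E)]$ to $bL\,\partial_YW^-$. Therefore

$$bL\,(\partial_YW^--F[W^-])\le\lambda\big[-\tfrac12\eta I-\tfrac12\epsilon P-\mathcal DB+CE\big]\le0$$

for $Y\ge Y_1$, with $Y_1$ independent of $\lambda_0$. We choose $\lambda_0$ so small that $W^-(\cdot,Y_1)\le N_0$. The amplitude $\lambda$ reaches $1-\eta$ at a finite rapidity, and Lemma 1 applies before and after that moment.

On $x\ge-X$ we have $Z\to U$, $B\to0$ and $\hat T\to0$ uniformly. Lemma 1 and (22) give

$$(1-\eta)\,U(x+\epsilon)-o(1)\le N(L_\infty+x,Y)\le(1+\eta)\,U(x-\epsilon)+o(1).$$

Letting $\epsilon,\eta\to0$ proves (A). ∎

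### 4.2 Anomalous dimension

We now prove (B). To use $j_*$ in (7), we continue it linearly beyond an arbitrarily large value of $y$. Along this continuation $H$ increases with $y$.

**Upper bound.** Let $T_*=e^{-tj_*^{(s)}}$ and $W=T_*+\hat T$, with $s>1$ and $\hat T$ as above. Where $W<1$ we have $y>sy_c$, and so $b\rho(\partial_Y-\mathcal L)T_*\ge cT_*$. The contribution of $\hat T$ is nonnegative for $y\ge sy_k$ and is $o(T_*)$ otherwise. Since $n\ge0$, $W$ is an upper barrier. It dominates $N_0$ at large $Y_1$ by (11). Letting $s\downarrow1$ and $\gamma_1\uparrow\min(\gamma_0,1)$ gives the upper bound on $N$ in (15). For $\gamma_0\ge1$ we use the fact that $y_k\to\infty$ as $\gamma_1\to1$.

**Lower bound from the front.** Take $s<1$, $T=e^{-tj_*^{(s)}}$ and any $y_1>y_c$. The function $\tilde T=Te^{\epsilon(\rho-y_1t)}$ has the exponent $\tilde\jmath=j_*^{(s)}-\epsilon(y-y_1)$. At $s=1$, with $\gamma=j_*'(y_1)$,

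$$H_{\tilde\jmath}(y_1)=\chi(\gamma)-\chi(\gamma-\epsilon)-\epsilon y_1^2.$$

This is positive for small $\epsilon$, because $\chi'(\gamma)>y_1^2$. It stays positive for $y$ near $y_1$ and $s$ near 1. Further to the left, $\tilde T=o(T)$. Eq. (9) therefore gives

$$b\rho\,(\partial_Y-\mathcal L)(T-\tilde T)\le-cT\qquad(L_\infty\le\rho\le y_1t).$$

Put $W=\lambda\,\vartheta\,(T-\tilde T)$ with a constant $\lambda\le1$. Here $\vartheta$ is a continuous cutoff, equal to 1 for $\rho\ge L_\infty-M$ and to 0 for $\rho\le L_\infty-M-1$.

Since $j_*^{(s)}(y_c)>0$, we have $W\le e^{-ct}$. By (A), $W\le N$ for $\rho\le L_\infty$ at large $Y$. For $\rho>L_\infty$, the cutoff costs $O(e^{-cM})\lambda T$ and the nonlinear term costs $O(e^{-ct})\lambda T$. So $W$ is a lower barrier for large $M$ and $Y\ge Y_1$. By (18) it starts below $N(\cdot,Y_1)$ if $\lambda$ is small. Letting $s\uparrow1$ gives

$$N\ge e^{-t(j_*(y)+o(1))},\tag{28}$$

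locally uniformly in $y>y_c$.

**Lower bound from the initial tail.** If $\gamma_0<1$, take $\gamma_0<\gamma_1<1$ and $s<1$ close to 1. Repeat the last argument with $W=\lambda\,\vartheta\,e^{-t\hat\jmath^{(s)}}$, placing the cutoff at $y_kt$ in place of $L_\infty$. Now $W\le N$ for $y\le y_k$ by (11) and (28). The barrier inequality for $y\ge y_k$ follows from (9), and the initial ordering from (18). Letting $s\uparrow1$ and $\gamma_1\downarrow\gamma_0$ completes the proof of (B). ∎

The slope of the tail thus depends on $\rho/\sqrt Y$. Evaluating (8) with $\gamma_1=\gamma_*$ gives:

| $\gamma=j_*'$ | 0.628 | 0.75 | 0.80 | 0.85 | 0.90 |
|---|---|---|---|---|---|
| $y$ | 2.21 | 2.49 | 2.83 | 3.44 | 4.65 |
| $j_*$ | 0 | 0.201 | 0.464 | 0.965 | 2.03 |

The power-law fit of [4] was made at $Y=40$, with $b=3/4$, in the window $10^{-6}\le rQ_s\le10^{-2}$. This means $t\approx10.3$ and $9.2\le\rho-L_s\le27.6$. The distance from the front is of order $t$, so the window belongs to regime (B).

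Taking $Q_s\approx700$ GeV from the range quoted in [4], the window is $2.47\le y\le4.26$. The mean slope of $j_*$ over it is $0.84$. Using the leading term $L_s=y_ct$ instead gives $3.10\le y\le4.89$ and a mean slope of $0.87$. For all three initial conditions of [4], the minimum in (15) equals $j_*$ in these windows.

We have not bounded the corrections at $Y=40$, so this comparison is only indicative. It does reproduce both the value $\gamma\approx0.85$ and its independence of the initial condition, with no adjustable parameter. By (A), the same fit in a fixed window of $rQ_s$ must tend to the result for the fixed coupling wave as $Y\to\infty$.

### 4.3 Flat initial conditions

To prove (C), take $\gamma_1<\gamma_*$ and replace $j_{\gamma_1}$ for $y<y_f$ by its tangent at $y_f$. Let $j$ be this function rescaled by $s$, and let $T=e^{-tj}$. Then $\gamma_1\le j'\le\gamma_f<\gamma_c$.

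For $\gamma_1<\gamma_0$ and $s>1$, Eq. (9) shows that $T$ is an upper barrier. At large $Y_1$ it dominates $N_0$, because $T\ge1$ for $y\le sy_f$ and $T\ge e^{-\gamma_1\rho}$ beyond.

For the lower bound take $\gamma_0<\gamma_1<\gamma_*$ and $s<1$. Then $0\le y(yj'-j)\le s^2\chi(j')$ for all $y>0$. For $0<\lambda\le1-\eta$ define

$$W=\Pi-\epsilon T,\qquad\Pi=(T^{-\delta}+\lambda^{-\delta})^{-1/\delta},\qquad\theta=(\Pi/T)^\delta=1-(\Pi/\lambda)^\delta.$$

We have $\partial_\rho\ln\Pi=-\theta j'$ and $0\le\partial_\rho\ln\theta\le\delta$. Where $W>0$, we also have $\epsilon T<\Pi$ and $y\ge sy_f-o(1)$. Using $n(W_1,W_2)\le\Pi_1\Pi_2$, we obtain for constant $\lambda$

$$\frac{b\rho}{\Pi}\,(\partial_YW-F[W])\le\theta s^2\chi(j')+\frac{C\epsilon T}{\Pi}-J,\tag{29}$$

where

$$J=\int d\mu\;b\rho\,a\,\Big[\frac{\Pi_2}\Pi-1+\frac{\Pi_1}\Pi(1-\Pi_2)\Big].$$

We choose a small $\theta_0$, then $\delta\le\theta_0$, then $\epsilon$, and finally a large starting rapidity $Y_1$.

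i) Suppose $\theta\le\theta_0$. On $0\le u\le1/\theta_0$ we have $\Pi_1/\Pi\ge e^{-e}$. Hence $J\ge c\eta/\theta_0-C$, and (29) is below $-1$ for small $\theta_0$.

ii) Suppose $\theta\ge\theta_0$. Then $\Pi\le e^{-\theta_0/\delta}$. As $\delta\to0$ and $t\to\infty$, the ratios $\Pi_1/\Pi$ and $\Pi_2/\Pi$ tend to $e^{-\theta j'u}$ and $e^{-\theta j'w}$, uniformly for bounded $u$. The term $\Pi_2/\Pi-1$ has an integrable majorant, and the last term in $J$ is nonnegative. Therefore $J\ge\chi(\theta j')-o(1)$. Since $\chi(\gamma)/\gamma$ decreases below $\gamma_c$, we have $\chi(\theta j')\ge\theta\chi(j')$. Finally, $\epsilon T/\Pi\le\epsilon\,\theta_0^{-1/\delta}$ is as small as we wish. As $s<1$, (29) is below $-c$.

These estimates are uniform in $\lambda$. We start from a value $\lambda_0$ so small that $W(\cdot,Y_1)\le\min(\lambda_0,T)\le N_0$, which (6) allows. Letting $\lambda$ grow adds $b\rho(1-\theta)\,\partial_Y\ln\lambda$ to (29). Since $1-\theta\le\min\{1,(T/\lambda_0)^\delta\}$, we have $\rho(1-\theta)\le Ct$. So $\ln\lambda$ may grow at a small constant rate in $t$ until $\lambda=1-\eta$.

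From then on, $N\ge T/2$ at each fixed $y>sy_f$ for large $t$. Moreover, if $\epsilon$ is small, $N\ge1-3\eta$ at the point where $T$ equals a suitable large constant. That point is $\rho=sy_ft+O(1)$. Choosing $3\eta<1-\kappa$, and letting $s\to1$ and $\gamma_1\to\gamma_0$ in both bounds, proves (C). ∎

### 4.4 Scheme dependence and the subtraction term

By (A), two kernels with $\gamma_0>\gamma_*$ give $Q_s/Q_s'\to e^{(\nu-\nu')/2}$. For Balitsky's kernel Beuf [11] found $\nu\approx-2.45$, a factor of $0.29$ relative to the parent dipole prescription.

To compare the schemes of [2] and [3], set $r=1$ and $\omega=r_1^2+r_2^2$. From (5),

$$\chi_c\,(\nu^{\rm KW}-\nu^{\rm Bal})=\int d\mu\,f\,(r_1^{2\gamma_c}+r_2^{2\gamma_c}-1),\qquad f=1+\int_0^1d\alpha\,\ln[\alpha r_1^2+(1-\alpha)r_2^2].$$

Concavity of the logarithm gives $\ln\omega\le f\le1+\ln(\omega/2)$.

For $\omega\ge1$ we use $r_1^{2\gamma_c}+r_2^{2\gamma_c}\ge\omega^{\gamma_c}$ and $4r_1^2r_2^2\le\omega^2$. This region contributes at least

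$$\int_1^\infty\frac{d\omega}{\omega^2}\,(\omega^{\gamma_c}-1)\ln\omega=\frac1{(1-\gamma_c)^2}-1>6.2.$$

For $\omega<1$ we have $|f|\le\ln2$, $\;|r_1^{2\gamma_c}+r_2^{2\gamma_c}-1|\le2r_1r_2$, $\;r_2\ge\frac12$ and $\int d^2z/r_1\le\pi/\sqrt2$. This region contributes at most $2\sqrt2\ln2<2$ in absolute value. With $\chi_c\approx3.065$ we conclude that

$$\lim_{Y\to\infty}\frac{Q_s^{\rm KW}}{Q_s^{\rm Bal}}>e^{2.1/\chi_c}>1.9.\tag{30}$$

According to [4], the two schemes differ only through their omitted subtraction terms, which were expected there to become negligible at asymptotic rapidity. Eq. (30) shows that they cannot both be negligible for the normalization of $Q_s$.

Our proof does not extend to the equation with the subtraction term restored. The kernel of that term has a negative prefactor [4], which spoils the monotonicity used in Lemma 1. In Balitsky's scheme the term is quadratic in $N$ and of order $\alpha_s^2$, so it is formally smaller than the margin in (27). We therefore expect the complete equation to share $L_\infty$ with Balitsky's kernel, but this remains a conjecture.

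## 5 Conclusions

We have obtained the large-rapidity solution of the running coupling BK equation for every kernel obeying (3), with the following conclusions.

- The universality observed in [4, 5] holds for $\gamma_0>\gamma_*\approx0.302$ and fails for $\gamma_0<\gamma_*$, where the growth law is (16). This explains why initial conditions with $\gamma_0=0.6$ and $0.42$ were seen to lose their memory.

- In the universal regime the limiting scaling function is exactly that of the fixed coupling equation. The scheme enters (14) only through the number $\nu$, and the infrared regularization does not enter at all.

- The dilute tail is given by (15). Its universal branch steepens from $\gamma_c$ to 1 as a function of $\rho/\sqrt Y$, and its mean slope in the fitting window of [4] is close to $0.85$. The numerical and analytical anomalous dimensions thus describe different regions of one solution.

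The borderline case $\gamma_0=\gamma_*$, a proof of the two decaying terms calculated in [11], and the equation with the subtraction term remain open.
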